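\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Haus}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Sobolev removable product sets]{A characterization of Sobolev removable product sets in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C,F\subset\R$ be compact, with $C$ of measure zero, and let $1<p<\infty$. We show that $C\times F$ is non-removable for $W^{1,p}$ exactly when it carries a probability measure that is almost invariant under vertical translations, in the sense of an $L^p$ square function. From this we obtain optimal forms of the non-removability and removability theorems of Bindini and Rajala. We also determine the sets $C$ whose product with every totally disconnected $F$ is removable. The critical exponent for this property is given by the packing dimension of $C$.
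\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the removability of planar product sets for Sobolev functions. A closed set $E\subset\R^2$ of measure zero is \emph{$p$-removable} if every function in $W^{1,p}(\R^2\setminus E)$ belongs to $W^{1,p}(\R^2)$. The property is local, so we consider only compact sets. It is preserved when $p$ increases.

The study of $2$-removable sets goes back to Ahlfors and Beurling \cite{AB}. For general $p$, removability can be expressed through condenser capacities \cite{Hedberg}, or through a Poincar\'e inequality on the complement \cite{Koskela,BBL}. Sufficient conditions of porosity type were found by Wu \cite{Wu} and Koskela \cite{Koskela}, and for weighted spaces by Esmayli and Mishra \cite{EM}. Products of Cantor sets serve as test cases in \cite{Wu,KRZ,NtCNED,EM}. Removability for \emph{continuous} Sobolev functions is a different problem; for recent progress on it see \cite{Nt26}.

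A product of two null sets is always removable. Bindini and Rajala \cite{BR} singled out the remaining case.

\begin{problem}\label{problem}
Given totally disconnected compact sets $C,F\subset\R$ with $C\ne\emptyset$ and $|C|=0<|F|$, decide whether $C\times F$ is $p$-removable.
\end{problem}

Here $|\cdot|$ is Lebesgue measure. The answer is always no for $p=1$, by Gagliardo's trace theorem, and always yes for $p=\infty$, by quasiconvexity of the complement. We therefore assume throughout that $1<p<\infty$, and write $q=p/(p-1)$.

The case $C=\{0\}$ was studied in \cite{AB,Hedberg,Koskela}. For general $C$, the best results that we know of are the two main theorems of \cite{BR}, both stated for $p\ge2$.
\begin{itemize}
\item[(A)] If $s>\frac{p-2}{p-1}$, $\Haus^s(C)>0$, and $F=[0,1]\setminus\bigcup_jI_j$ has positive measure, where the open intervals $I_j$ satisfy $\sum_j|I_j|^{1-(1-s)(p-1)}<\infty$, then $C\times F$ is not $p$-removable.
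\item[(B)] If $s<\frac{p-2}{p-1}$, $\Haus^s(C)<\infty$, and
\begin{equation}\label{eq:density}
\liminf_{r\to0}\frac{|B(y,r)\setminus F|}{r^\alpha}>0\quad\text{for almost every }y\in F
\end{equation}
with $\alpha=(1-s)(p-1)$, then $C\times F$ is $p$-removable.
\end{itemize}

Our first result answers Problem \ref{problem} by a necessary and sufficient condition, with no hypothesis on either factor. For a finite measure $\mu$ on $\R^2$ and $e_2=(0,1)$, put
\[
S\mu(z)=\Bigg(\sum_{k\in\Z}\bigg|\frac{\mu(B(z+2^{-k}e_2,2^{-k}))-\mu(B(z,2^{-k}))}{4^{-k}}\bigg|^2\Bigg)^{1/2}.
\]

\begin{theorem}\label{thm:char}
Let $C\subset\R$ be a compact set of measure zero and let $E\subset C\times\R$ be compact. Then $E$ fails to be $p$-removable if and only if there is a Borel probability measure $\mu$ on $E$ with $S\mu\in L^p(\R^2)$.
\end{theorem}

A criterion in terms of distributions on $E$ follows from duality, in the spirit of \cite{Hedberg}. The point of Theorem \ref{thm:char} is that positive measures suffice. In this respect it resembles Tolsa's description of the removable sets for bounded analytic functions \cite{Tolsa}, although the proof is unrelated and much simpler.

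The next theorem identifies the sets $F$ for which the conclusion of (A) holds. For $0<\sigma<1$, the space $W^{\sigma,p}(\R)$ consists of those $m\in L^p(\R)$ with $\int_0^1\|m(\cdot+t)-m\|_p^p\,t^{-1-\sigma p}\,dt<\infty$. We write $K(r)$ for the open $r$-neighbourhood of $K\subset\R$.

\begin{theorem}\label{thm:nonrem}
Let $0<s<1$ and $\sigma=(1-s)/q$. Let $C,F\subset\R$ be compact with $|C|=0$.
\begin{enumerate}
\item If $\Haus^s(C)>0$ and $F$ supports a non-zero function in $W^{\sigma,p}(\R)$, then $C\times F$ is not $p$-removable.
\item If $F$ supports no such function, and $C$ is a countable union of compact sets $K$ with $|K(r)|=O(r^{1-s})$ as $r\to0$, then $C\times F$ is $p$-removable.
\end{enumerate}
\end{theorem}

The assumption on $F$ in (A) implies $\one_F\in W^{\sigma,p}(\R)$, so (1) contains (A). An Ahlfors $s$-regular set satisfies both hypotheses on $C$, and for such sets Theorem \ref{thm:nonrem} is a characterization. It was suggested in \cite{BR} that a box dimension bound on $C$ might allow one to weaken \eqref{eq:density}. The following consequence confirms this.

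\begin{corollary}\label{cor:limsup}
Let $C$ be as in Theorem \ref{thm:nonrem}(2), and assume $\sigma p<1$. If $F$ is compact and
\[
\limsup_{r\to0}\frac{|B(y,r)\setminus F|}{r^{1/(1-\sigma p)}}>0\quad\text{for almost every }y\in F,
\]
then $C\times F$ is $p$-removable.
\end{corollary}

For example, let $C$ be the middle-thirds set, so that $s=\log2/\log3$. Let $F$ be obtained from $[0,1]$ by deleting $2^{k-1}$ middle intervals of length $4^{-k}$ at step $k$. Then $C\times F$ is $p$-removable exactly when $p\ge1+\frac1{2(1-s)}\approx2.35$. The results of \cite{BR} give removability for $p>1+\frac1{1-s}\approx3.71$.

Under a bound on the Hausdorff measure alone, the best exponent in (B) is as follows.

\begin{theorem}\label{thm:rem}
Let $0<s<1$ and
\begin{equation}\label{eq:alpha}
\alpha=1+\frac{p\,(1-s)(p-1)}{1+s(p-1)}.
\end{equation}
\begin{enumerate}
\item If $C,F\subset\R$ are compact, $C$ has $\sigma$-finite $\Haus^s$-measure, and $F$ satisfies \eqref{eq:density}, then $C\times F$ is $p$-removable.
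\item There are compact sets $C,F\subset\R$ such that $\dim_HC=s$, $F$ satisfies \eqref{eq:density}, and $C\times F$ is not $p$-removable.
\end{enumerate}
\end{theorem}

The exponent \eqref{eq:alpha} exceeds the one in (B) by more than $1$, and no relation between $s$ and $p$ is required. It is a continuous decreasing function of $s$. Hence (2), applied with a slightly smaller $s$, shows that (1) fails for every larger exponent, even when $\Haus^s(C)=0$. As in \cite{BR}, the scale at which \eqref{eq:density} takes effect may depend on $y$. Our example uses this freedom, and we do not determine the best exponent under a uniform version of \eqref{eq:density}.

Theorems \ref{thm:char}, \ref{thm:nonrem} and \ref{thm:rem} are proved in Sections \ref{sec:char}, \ref{sec:nonrem} and \ref{sec:rem}, respectively. In Section \ref{sec:gaps} we characterize, by the lengths of complementary intervals, the sets $C$ for which $C\times F$ is removable for every totally disconnected $F$. There we also answer a question from \cite{BR}: no null set $C$ makes $C\times F$ non-removable for every $F$ of positive measure.

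\section{Proof of Theorem \ref{thm:char}}\label{sec:char}

We first express removability through a space of distributions, and then find a positive element in this space. The letter $c$ denotes constants that may change from line to line, $M$ is the uncentered maximal operator on $\R$, and $(f\otimes g)(x,y)=f(x)g(y)$.

For a compactly supported distribution $T$ on $\R^2$, define
\[
\|T\|_*=\sup\big\{|\langle T,\partial_y\phi\rangle|:\phi\in C_c^\infty(\R^2),\ \|\nabla\phi\|_q\le1\big\}.
\]
For compact $E$, let $X(E)$ consist of those $T$ supported in $E$ with $\|T\|_*<\infty$. Integration by parts gives
\begin{equation}\label{eq:basic}
\|g+\partial_xU\|_*\le\|g\|_p+\|\partial_yU\|_p
\end{equation}
for compactly supported $g,U\in L^p(\R^2)$.

\begin{lemma}\label{lem:X}
The space $X(E)$ is a Banach space, and convergence in it implies convergence of distributions. If $|E|=0$ and $X(E)\neq\{0\}$, then $E$ is not $p$-removable.
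\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\R^2)$ equal to $1$ near $E$. If $\psi$ is smooth, then $\phi=\chi\int_0^y\psi(x,t)\,dt$ satisfies $\partial_y\phi=\psi$ near $E$. Thus $|\langle T,\psi\rangle|\le c\|T\|_*\|\psi\|_{C^1}$ on $X(E)$. Since $\|\cdot\|_*$ is lower semicontinuous under convergence of distributions, the first claim follows.

Let $0\ne T\in X(E)$. By the Hahn--Banach theorem there are $g_1,g_2\in L^p(\R^2)$ with $\partial_y(T+g_1)=\partial_xg_2$. Hence $\nabla u=(T+g_1,g_2)$ for some distribution $u$. The distribution $u-\int_0^yg_2(x,t)\,dt$ is independent of $y$, and it is locally in $L^p$ on any horizontal strip missing $E$. Therefore $u\in L^p_{\rm loc}(\R^2)$ and $\chi u\in W^{1,p}(\R^2\setminus E)$. If $E$ were removable, $T=\partial_xu-g_1$ would be an $L^p$ function supported in a null set, and so $T=0$.
\end{proof}

Positivity will come from isotonic regression, a classical tool in statistics \cite{BBBB}. For a measurable $f\colon(a,b)\to[0,1]$, let $V_f(x)=\int_a^xf$, let $W_f$ be the greatest convex minorant of $V_f$ on $[a,b]$, and put $\Pi f=W_f'$. We call $x$ a \emph{contact point} of $f$ if $V_f(x)=W_f(x)$. The contact points form a closed set containing $a$ and $b$, and $W_f$ is affine on each complementary interval. The function $\Pi f$ is non-decreasing with values in $[0,1]$. The contraction properties of $\Pi$ are well known (see for instance \cite{YB}), but we prove what we need.

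\begin{lemma}\label{lem:iso}
Let $f,g\colon(a,b)\to[0,1]$ be measurable.
\begin{enumerate}
\item $\|\Pi f-\Pi g\|_p\le c(p)\|f-g\|_p$.
\item If $f$ is locally absolutely continuous on an open set, then on that set the measure $(\Pi f)'$ is at most $|f'|\,dx$.
\item If $f=0$ near $a$ and $f=1$ near $b$, then $(\Pi f)'$ has mass $1$ on $(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V_f$ is differentiable at an interior contact point, then so is $W_f$, with the same derivative.

(1) Let $x$ be a Lebesgue point of $f$ and $g$ at which $W_f$ and $W_g$ are differentiable. Let $x_1$ be the last contact point of $f$ in $[a,x]$, and $x_2$ the first contact point of $g$ in $[x,b]$. The tangent to $W_f$ at $x$ lies below $V_f$ and meets it at $x_1$. The same holds for $g$ and $x_2$. Hence
\[
\int_{x_1}^{x_2}f\ge(x_2-x_1)\Pi f(x),\qquad\int_{x_1}^{x_2}g\le(x_2-x_1)\Pi g(x).
\]
If $x_1<x_2$, this gives $\Pi f(x)-\Pi g(x)\le M(f-g)(x)$. If $x_1=x_2$, then $\Pi f(x)-\Pi g(x)=f(x)-g(x)$. By symmetry $|\Pi f-\Pi g|\le M(f-g)$ almost everywhere, and (1) follows.

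(2) Let $J$ be a compact interval in the open set. If $J$ contains no contact point, then $(\Pi f)'(J)=0$. Otherwise let $x_1,x_2$ be its first and last contact points. Then $(\Pi f)'(J)=f(x_2)-f(x_1)\le\int_J|f'|$.

(3) Since $W_f\le V_f$ with equality at the endpoints, $\Pi f(a+)\le0$ and $\Pi f(b-)\ge1$.
\end{proof}

From now on $C$ and $E$ are as in Theorem \ref{thm:char}. Let $u\in W^{1,p}(\R^2\setminus E)$ be an ACL representative, with gradient $(g_1,g_2)$ off $E$. Almost every vertical line misses $E$, so $\partial_yu=g_2$ in all of $\R^2$. For $a<b$ in $\R\setminus C$, put
\begin{equation}\label{eq:defect}
D_{a,b}(y)=u(b,y)-u(a,y)-\int_a^bg_1(x,y)\,dx.
\end{equation}
If each $D_{a,b}$ vanishes almost everywhere, then $u\in W^{1,p}(\R^2)$. Indeed, letting $a,b$ range over a countable dense subset of $\R\setminus C$, we see that for almost every $y$ the function $u(\cdot,y)$ agrees off $C$ with a primitive of $g_1(\cdot,y)$.

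\begin{proposition}\label{prop:positive}
If $E$ is not $p$-removable, then $X(E)$ contains a non-zero positive measure $\mu$ such that $\mu(\R\times A)\le|A|$ for all Borel sets $A\subset\R$.
\end{proposition}

\begin{proof}
Take $u\in W^{1,p}(\R^2\setminus E)\setminus W^{1,p}(\R^2)$. After multiplying $u$ by a constant, we find $a<b$ outside $C$ with $D_{a,b}>3$ on a set of positive measure. The polynomials with rational coefficients are countable and dense in $L^1(a,b)$. Hence there are a polynomial $Q$ and a set $Y$ of positive measure such that for $y\in Y$
\[
D_{a,b}(y)>3,\qquad-1<u(a,y)-Q(a)<0,\qquad\int_a^b|g_1(x,y)-Q'(x)|\,dx<\tfrac12.
\]
These imply $u(b,y)-Q(b)>1$. On the strip $\Omega=(a,b)\times\R$ define
\[
v(x,y)=\min\{1,\max\{0,u(x,y)-Q(x)\}\},\qquad\tilde v(\cdot,y)=\Pi\big(v(\cdot,y)\big).
\]
By Lemma \ref{lem:iso}(1), $\tilde v$ has a measurable representative and
\[
\|\tilde v(\cdot+te_2)-\tilde v\|_{L^p(\Omega)}\le c\|v(\cdot+te_2)-v\|_{L^p(\Omega)}\le c|t|\,\|g_2\|_p.
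\]
Thus $\partial_y\tilde v\in L^p(\Omega)$.

The derivative $\partial_x\tilde v$ is a positive measure, namely the integral in $y$ of the measures $(\tilde v(\cdot,y))'$, each of mass at most $1$. Let $\mu$ be its restriction to the compact set $E\cap\Omega$. Then $\mu(\R\times A)\le|A|$. By Lemma \ref{lem:iso}(2), $\partial_x\tilde v=\mu+g$ with $0\le g\le|g_1-Q'|$. Lemma \ref{lem:iso}(3) applies for almost every $y\in Y$, and so $\mu(\R\times Y)\ge|Y|/2>0$.

Finally, take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $E\cap\Omega$. Then $\mu=\partial_x(\chi\tilde v)-\tilde v\,\partial_x\chi-\chi g$, and $\|\mu\|_*<\infty$ by \eqref{eq:basic}.
\end{proof}

Theorem \ref{thm:char} follows from Lemma \ref{lem:X}, Proposition \ref{prop:positive} and the next lemma.

\begin{lemma}
For every compactly supported finite measure $\mu$ we have $c^{-1}\|\mu\|_*\le\|S\mu\|_p\le c\|\mu\|_*$, with $c=c(p)$.
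\end{lemma}

\begin{proof}
Mollification increases neither quantity, and both are lower semicontinuous as the mollification parameter tends to zero. So we may assume that $\mu=f\in C_c^\infty(\R^2)$.

Let $R_j$ be the Riesz transforms, with symbols $-i\xi_j/|\xi|$. The identity $\partial_yf=-\sum_j\partial_jR_jR_2f$ gives $\|f\|_*\le c\|R_2f\|_p$. Conversely, $\partial_yf=\operatorname{div}g$ for a vector field with $\|g\|_p\le\|f\|_*$, and then $R_2f=R_1g_1+R_2g_2$. Hence $\|f\|_*$ is comparable to $\|R_2f\|_p$.

For a measure $\tau$, define the dilates $\tau_k$ by $\hat\tau_k(\xi)=\hat\tau(2^{-k}\xi)$. We use the following case of \cite[Theorems A and B]{DR}. Suppose that $\tau$ has total mass zero, that $|\tau|\le\bar\tau$ for a compactly supported finite measure $\bar\tau$, and that the Fourier transforms of $\tau$ and $\bar\tau$ are $O(|\xi|^{-1/2})$. Then $g\mapsto(\sum_k|\tau_k*g|^2)^{1/2}$ is bounded on $L^p$ for $1<p<\infty$.

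Put $\omega(z)=\int_0^1\one_{B(0,1)}(z+te_2)\,dt$ and $\psi=\partial_y\omega$, so that $Sf=(\sum_k|\psi_k*f|^2)^{1/2}$. Since $\hat\omega=O(|\xi|^{-3/2})$, the quoted result applies to $\tau^j=\partial_j\omega$, with $\bar\tau$ an average of translates of arc length on the unit circle. Comparing symbols gives $\psi_k*f=-\sum_j\tau^j_k*R_jR_2f$. Thus $\|Sf\|_p\le c\|R_2f\|_p$.

For the converse, choose a smooth $\theta$ supported in a small annulus on which $\hat\omega\ne0$, with $\sum_k\theta(2^{-k}\xi)=1$ for $\xi\neq0$. Define $\eta$ by $\hat\eta=-\theta/(|\xi|\hat\omega)$. Then $R_2f=\sum_k\eta_k*\psi_k*f$. Duality, the Cauchy--Schwarz inequality and the Littlewood--Paley inequality in $L^q$ give $\|R_2f\|_p\le c\|Sf\|_p$.
\end{proof}

We record three facts for later use. Let $\mu$ be given by Proposition \ref{prop:positive}. Write $\partial_y\mu=\operatorname{div}g$ with $g\in L^p$, and set $h(x)=\|g(x,\cdot)\|_p$. Then $h\in L^p(\R)$, and H\"older's inequality in $y$ gives
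\begin{equation}\label{eq:test}
\Big|\int\chi(x)\psi'(y)\,d\mu\Big|\le\|\psi'\|_q\int h|\chi|\,dx+\|\psi\|_q\int h|\chi'|\,dx,\qquad\chi,\psi\in C_c^\infty(\R).
\end{equation}

Second, the projection of $\mu$ to the $y$-axis has a non-zero density $m$ with $0\le m\le1$. Take $\chi=1$ on $C$, supported in $C(t)$, with $0\le\chi\le1$ and $|\chi'|\le c/t$. Take $\psi(y)=\int_{y-t}^yf$ with $f\in C_c^\infty(\R)$ and $\|f\|_q\le1$. The supremum over $f$ in \eqref{eq:test} yields
\begin{equation}\label{eq:marginal}
\|m(\cdot+t)-m\|_p\le c\int_{C(t)}h\,dx,\qquad t>0.
\end{equation}

The third fact is standard: \emph{a compact set that is a countable union of compact $p$-removable sets $E_i$ is $p$-removable.} Indeed, given $u$, let $Z$ be the compact set of points near which $u$ is not in $W^{1,p}$. If $Z\ne\emptyset$, Baire's theorem gives a disc $B$ and an index $i$ with $\emptyset\ne Z\cap B\subset E_i$. For all $\chi\in C_c^\infty(B)$ we then have $\chi u\in W^{1,p}(\R^2\setminus E_i)=W^{1,p}(\R^2)$, a contradiction.

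\section{Proof of Theorem \ref{thm:nonrem}}\label{sec:nonrem}

For (1) we average a Frostman measure, as Bindini and Rajala do, but we treat each frequency of the function on $F$ separately. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, $C$ carries a probability measure $\nu$ with $\nu(B(x,r))\le cr^s$. Let $0\neq m\in W^{\sigma,p}(\R)$ be supported in $F$. By Lemma \ref{lem:X} it suffices to show that $\|\nu\otimes m\|_*<\infty$.

Let $\varphi_k$ be a standard mollifier at scale $2^{-k}$. Put $m_0=m*\varphi_0$, $m_k=m*(\varphi_k-\varphi_{k-1})$ for $k\ge1$, and $b_k=\|m_k\|_p+2^{-k}\|m_k'\|_p$. For $k\ge1$ the kernels have mean zero, so
\[
b_k^p\le c\,2^k\int_{|t|<2^{1-k}}\|m(\cdot+t)-m\|_p^p\,dt.
\]
Consequently $\sum_k2^{k\sigma p}b_k^p<\infty$.

Set $\theta_k(x)=2^{k-1}\nu(B(x,2^{-k}))$ and $t_k=2^{-k(1-s)}$. Then $\int\theta_k=1$ and $\theta_k\le c/t_k$. The compactly supported primitive $f_k$ of $\nu-\theta_k$ satisfies $|f_k|\le2^{1-k}\theta_k$. Since $\nu\otimes m_k=\theta_k\otimes m_k+\partial_x(f_k\otimes m_k)$, the estimate \eqref{eq:basic}, Minkowski's inequality in $y$ and lower semicontinuity give
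\[
\|\nu\otimes m\|_*\le c\Big\|\sum_kb_k\theta_k\Big\|_{L^p(\R)}.
\]
We bound the right side by duality. Let $0\le f\in L^q(\R)$, let $f^*$ be its decreasing rearrangement, and put $f^{**}(t)=\frac1t\int_0^tf^*$. From $f\le(f-f^*(t_k))_++f^*(t_k)$ we get $\int f\theta_k\le cf^{**}(t_k)$. As $t_k^{1-p}=2^{k\sigma p}$, the inequalities of H\"older and Hardy yield
\[
\sum_kb_k\int f\theta_k\le c\Big(\sum_k2^{k\sigma p}b_k^p\Big)^{1/p}\Big(\sum_kt_kf^{**}(t_k)^q\Big)^{1/q}\le c\|f^{**}\|_q\le c\|f\|_q.
\]
This proves (1).

For (2), the countable union property lets us assume that $|C(r)|\le cr^{1-s}$ for $r\le1$. Suppose that $C\times F$ is not removable. The function $m$ in \eqref{eq:marginal} is non-zero and supported in $F$. Let $a_j$ be the $L^p$-norm of $h$ on $C(2^{-j})\setminus C(2^{-j-1})$. H\"older's inequality gives $\int_{C(2^{-k})}h\le c\sum_{j\ge k}2^{-j\sigma}a_j$. By \eqref{eq:marginal} and Young's inequality,
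\[
\int_0^1\frac{\|m(\cdot+t)-m\|_p^p}{t^{1+\sigma p}}\,dt\le c\sum_{k\ge0}\Big(\sum_{j\ge k}2^{-(j-k)\sigma}a_j\Big)^p\le c\|h\|_p^p.
\]
Thus $m\in W^{\sigma,p}(\R)$, contrary to the assumption on $F$. \qed

\begin{proof}[Proof of Corollary \ref{cor:limsup}]
Let $m\in W^{\sigma,p}(\R)$ be supported in $F$, and let $m_B$ be its mean on $B=B(y,r)$. The fractional Sobolev--Poincar\'e inequality (see \cite[Section 6]{DPV}) is the second step in
\[
|m_B|^p\,|B\setminus F|^{1-\sigma p}\le\|m-m_B\|^p_{L^{p/(1-\sigma p)}(B)}\le c\int_B\int_B\frac{|m(t)-m(t')|^p}{|t-t'|^{1+\sigma p}}\,dt'\,dt.
\]
Put $\Phi_n(t)=\int_{|t'-t|<1/n}|m(t)-m(t')|^p|t-t'|^{-1-\sigma p}\,dt'$. These functions are integrable and decrease to zero almost everywhere. Applying Lebesgue's differentiation theorem to each of them shows that the double integral is $o(r)$ for almost every $y$. By hypothesis, at almost every $y\in F$ we then have $m_B\to0$ along a sequence $r\to0$. Hence $m=0$, and Theorem \ref{thm:nonrem}(2) applies.
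\end{proof}

\section{Proof of Theorem \ref{thm:rem}}\label{sec:rem}

We begin with (1). With $\sigma=(1-s)/q$, the definition \eqref{eq:alpha} reads $(\alpha-1)(1-\sigma)=\sigma p$. Suppose that $C\times F$ is not removable, and let $\mu$ and $h$ be as in \eqref{eq:test}. The closed sets
\[
F_n=\{y\in F:|B(y,r)\setminus F|\ge r^\alpha/n\text{ for all }0<r\le1/n\}
\]
cover almost all of $F$. As $\mu(\R\times A)\le|A|$, we can fix $n$ so that the measure $\nu(A)=\mu(A\times F_n)$ is non-zero.

Let $\rho\le1/n$ and let $\{y_i\}$ be a maximal $\rho$-separated subset of $F_n$. Choose $\eta_i\in C_c^\infty(B(y_i,2\rho))$ with $\one_{B(y_i,\rho)}\le\eta_i\le1$. Choose also $\zeta_i\in C_c^\infty(B(y_i,\rho)\setminus F)$ with $\int\zeta_i=\int\eta_i$ and $0\le\zeta_i\le c\rho^{1-\alpha}$. Let $\psi\in C_c^\infty(\R)$ satisfy $\psi'=\sum_i(\eta_i-\zeta_i)$. By bounded overlap, $|\psi|\le c\rho$, $|\psi'|\le c\rho^{1-\alpha}$ and $\|\psi'\|_1\le c$. Therefore
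\[
\psi'\ge\one_{F_n}\ \text{on }F,\qquad\|\psi\|_q\le c\rho,\qquad\|\psi'\|_q\le c\rho^{-(\alpha-1)/p}.
\]

Given a short interval $J$, take $\rho=|J|^{1-\sigma}$ and a smooth $\chi$ with $\one_J\le\chi\le\one_{2J}$ and $|\chi'|\le c/|J|$. Since $\mu$ is positive, \eqref{eq:test} gives
\begin{equation}\label{eq:interval}
\nu(J)\le c\Big(\rho^{-(\alpha-1)/p}+\frac\rho{|J|}\Big)\int_{2J}h\le c|J|^{-\sigma}\int_JMh\le c|J|^{s/q}\|Mh\|_{L^p(J)}.
\end{equation}
Let $K\subset C$ be a Borel set with $\Haus^s(K)<\infty$. Cover $K$ by disjoint half-open dyadic intervals $J_i$ that meet $K$, have length less than $\delta$, and satisfy $\sum_i|J_i|^s\le c(1+\Haus^s(K))$. By \eqref{eq:interval} and H\"older's inequality,
\[
\nu(K)\le c\,(1+\Haus^s(K))^{1/q}\|Mh\|_{L^p(C(\delta))}\longrightarrow0\quad\text{as }\delta\to0.
\]
Thus $\nu=0$. This contradiction proves (1).

We turn to (2), and first construct $F$. Its gaps will be arranged so that, close to any gap, the next many generations of gaps are absent. Put $d_k=2^{-\alpha k}$ and $t_k=2^{-k}k^{-2}$, and define
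\[
Z_k=\big\{z\in2^{-k}\Z\cap[0,1]:\dist(z,2^{-j}\Z)\ge4t_j\text{ for all integers }j\ge1\text{ with }j<k\le j^2\big\}.
\]
Let $G_k=Z_k(d_k)$ and $U_k=Z_k(2t_k)$. Then $|G_k|\le c2^{-(\alpha-1)k}$, and
\begin{equation}\label{eq:disjoint}
U_j\cap U_k=\emptyset\quad\text{whenever }j<k\le j^2.
\end{equation}
Fix $k_*$ so large that $d_k\le t_k$ for $k\ge k_*$ and that
\[
F=[0,1]\setminus\bigcup_{k\ge k_*}G_k
\]
has positive measure.

Let us check \eqref{eq:density}. By the Borel--Cantelli lemma, almost every $y\in(0,1)$ satisfies $\dist(y,2^{-j}\Z)\ge8t_j$ for all large $j$. Fix such a $y$, and let $z$ be the midpoint of the dyadic interval of length $2^{1-k}$ containing it. For $j<k$ we have $|y-z|\le2^{-k}\le\dist(z,2^{-j}\Z)$, and so $\dist(y,2^{-j}\Z)\le2\dist(z,2^{-j}\Z)$. Hence, for all large $k$, we have $z\in Z_k$ and $|B(y,2^{1-k})\setminus F|\ge2d_k$.

The set $C$ comes from the following approximation.

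\begin{lemma}\label{lem:approx}
Let $s<s'<1$ and $\eps>0$. Let $K$ be a finite union of compact intervals, and let $T\in L^p(\R^2)$ vanish off $K\times F$. Then there are finitely many compact intervals $J_i\subset K$, and $T'\in L^p(\R^2)$ vanishing off $(\bigcup_iJ_i)\times F$, such that
\[
\sum_i|J_i|^{s'}<\eps\qquad\text{and}\qquad\|T-T'\|_*<\eps.
\]
\end{lemma}

Let us first see how the lemma gives (2). Start from $K_0=[0,1]$ and $T_0=\one_{K_0\times F}$. For $j\ge1$ apply the lemma to $K_{j-1}$ and $T_{j-1}$, with exponents $s_j\downarrow s$ and with $\eps_j=2^{-j-1}\min\{1,\|T_0\|_*\}$. Call the resulting union of intervals $K_j$ and the resulting function $T_j$. Then $C=\bigcap_jK_j$ has Hausdorff dimension at most $s$. The sequence $T_j$ converges in $X([0,1]^2)$ to a non-zero element supported in $C\times F$. By Lemma \ref{lem:X}, $C\times F$ is not removable, and by (1), $\dim_HC=s$.

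\begin{proof}[Proof of Lemma \ref{lem:approx}]
By \eqref{eq:basic}, density and linearity, we may assume that $T=\one_I\otimes(m\one_F)$, where $I\subset K$ is a closed dyadic interval and $m\in C_c^\infty(0,1)$. We will concentrate $T$ on thin vertical strips. At heights close to a gap of intermediate size we move the mass sideways, to auxiliary strips that are more spread out. Thanks to \eqref{eq:disjoint}, the auxiliary strips can be extremely thin.

\emph{Parameters.} Put $\beta_0=(\alpha-1)/(p-1)$. By \eqref{eq:alpha}, $\beta_0<p$ and $1+\beta_0p/(p-\beta_0)=1/s$. So we can choose $0<\beta<\beta_0$ and $\gamma>1$ with
\begin{equation}\label{eq:parameters}
\gamma(1-\beta/p)<1\qquad\text{and}\qquad s'(1+\beta\gamma)>1.
\end{equation}
Fix integers $L>\alpha\gamma$ and $L'>(L+1+\beta\gamma)/s'$. Let $N$ be a large integer, and set $k_0=\lfloor N/2\rfloor$ and $k_1=\lfloor\gamma N\rfloor$. We may assume that $k_*\le k_0$ and $k_1<k_0^2$. Constants below are independent of $N$ and $k$, and limits are taken as $N\to\infty$.

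\emph{Functions of $x$.} Divide $I$ into intervals of length $2^{-N}$. For $k_0<k\le k_1$, let $\lambda_k=2^{\beta k}$ on the leftmost part of length $2^{-N-\beta k}$ of each of them, and $\lambda_k=0$ elsewhere. Put $\lambda=\lambda_{k_1}$. Next divide each interval of the support of $\lambda_k$ into $2^{LN}$ equal pieces. Spread the $\lambda_k$-mass of each piece uniformly over a subinterval of that piece of length $2^{-L'N}$, and call the resulting density $\nu_k$. Then $\|\lambda_k\|_p\le c2^{\beta k/q}$ and $\lambda_k,\nu_k\le2^{L'N}$. Writing $Pf(x)=\int_{-\infty}^xf$, we also have
\begin{equation}\label{eq:primitives}
\|P(\lambda-\one_I)\|_p\le c2^{-N},\quad\|P(\lambda_k-\lambda)\|_p\le c2^{-N-\beta k/p},\quad\|P(\nu_k-\lambda_k)\|_p\le c2^{-LN}.
\end{equation}
The middle estimate holds because that primitive is bounded by $2^{-N}$ and vanishes off the support of $\lambda_k$. All three primitives have compact support. For such $f$, \eqref{eq:basic} gives $\|f\otimes g\|_*\le\|Pf\|_p\|g'\|_p$.

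\emph{Large gaps.} Define
\[
m_N(y)=m(y)\min\Big\{1,\,2^N\dist\Big(y,\bigcup_{k_*\le k\le k_0}G_k\Big)\Big\}.
\]
The minimum lies strictly between $0$ and $1$ on a set of measure at most $c2^{k_0-N}$. Hence $m_N\to m\one_F$ in $L^p$, and $2^{-N}\|m_N'\|_p\le c2^{-N/(2p)}$. It follows that
\begin{equation}\label{eq:large}
\|T-\lambda\otimes m_N\|_*\le c\|m\one_F-m_N\|_p+c2^{-N}\|m_N'\|_p\longrightarrow0.
\end{equation}

\emph{Intermediate gaps.} For $k_0<k\le k_1$, choose Lipschitz functions $\eta_k,\zeta_k\colon\R\to[0,1]$ with
\[
\one_{Z_k(t_k)}\le\eta_k\le\one_{U_k},\qquad|\eta_k'|\le1/t_k,\qquad\one_{G_k}\le\zeta_k\le\one_{Z_k(2d_k)},\qquad|\zeta_k'|\le1/d_k.
\]
Put
\begin{align*}
H_k&=(\nu_k-\lambda)\otimes\eta_km_N-\nu_k\otimes\zeta_km_N\\
&=(\lambda_k-\lambda)\otimes\eta_km_N-\lambda_k\otimes\zeta_km_N+(\nu_k-\lambda_k)\otimes(\eta_k-\zeta_k)m_N.
\end{align*}
We estimate the first and third terms on the last line by \eqref{eq:primitives}, and the second by its $L^p$-norm:
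\begin{align*}
\|(\lambda_k-\lambda)\otimes\eta_km_N\|_*&\le c2^{-N-\beta k/p}\big(t_k^{-1}+\|m_N'\|_p\big)\\
&\le cN^22^{-N+\gamma(1-\beta/p)N}+c2^{-N/(2p)},\\
\|\lambda_k\otimes\zeta_km_N\|_*&\le c2^{\beta k/q}2^{-(\alpha-1)k/p}=c2^{-(\beta_0-\beta)k/q},\\
\|(\nu_k-\lambda_k)\otimes(\eta_k-\zeta_k)m_N\|_*&\le c2^{-LN}2^{\alpha\gamma N}.
\end{align*}
Each bound is exponentially small in $N$, uniformly in $k_0<k\le k_1$. Together with \eqref{eq:large}, this shows that
\[
\widetilde T=\lambda\otimes m_N+\sum_{k_0<k\le k_1}H_k\qquad\text{satisfies}\qquad\|T-\widetilde T\|_*\longrightarrow0.
\]
The function $H_k$ vanishes for $y\notin U_k$, and these sets $U_k$ are disjoint by \eqref{eq:disjoint}. For $y\in G_k$ we have $H_k=-\lambda\otimes m_N$. Thus $\widetilde T$ vanishes for $y\in G_k$ when $k_0<k\le k_1$. It does so when $k_*\le k\le k_0$ as well, because $m_N=0$ there.

\emph{Small gaps.} Let $T'(x,y)=\widetilde T(x,y)\one_F(y)$. If $y\in G_k$ with $k_1<k\le k_0^2$, then $\widetilde T=\lambda\otimes m_N$ by \eqref{eq:disjoint}. On the gaps with $k>k_0^2$ we use only $|\widetilde T|\le c2^{L'N}$. Therefore
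\[
\|T'-\widetilde T\|_p\le c2^{-(\beta_0-\beta)k_1/q}+c2^{L'N}2^{-(\alpha-1)k_0^2/p}\longrightarrow0,
\]
and so $\|T-T'\|_*\to0$.

Finally, let $J_i$ be the intervals forming the supports of $\lambda$ and of the $\nu_k$. By \eqref{eq:parameters} and the choice of $L'$,
\[
\sum_i|J_i|^{s'}\le c2^{N-s'(1+\beta\gamma)N}+cN2^{(L+1-s'L')N}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Gap sums, packing dimension and arbitrary sets $F$}\label{sec:gaps}

We now ask when the answer to Problem \ref{problem} does not depend on $F$. For $p\le2$ even $\{0\}\times F$ can be non-removable with $F$ totally disconnected \cite{AB,Koskela}. For $p>2$, put
\[
\kappa=\frac{p-2}{p-1}.
\]
Using a curve condition, as in \cite{KRZ}, Bindini and Rajala showed that $C\times F$ is $p$-removable for every totally disconnected $F$ if $C$ is Ahlfors $s$-regular with $s<\kappa$, or if $C$ is uniformly porous and $p$ is large. They also showed that the curve condition forces porosity. The exact condition involves neither regularity nor porosity. By a \emph{gap} of a compact set $K\subset\R$ we mean a bounded component of $\R\setminus K$.

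\begin{theorem}\label{thm:gaps}
Let $p>2$ and let $C\subset\R$ be compact with $|C|=0$. Then $C\times F$ is $p$-removable for every totally disconnected compact $F\subset\R$ if and only if $C$ is a countable union of compact sets $K$ with
\begin{equation}\label{eq:gapsum}
\sum_{J\text{ a gap of }K}|J|^\kappa<\infty.
\end{equation}
In particular, this holds if the packing dimension satisfies $\dim_PC<\kappa$, and fails if $\dim_PC>\kappa$.
\end{theorem}

\begin{proof}
For sufficiency, the countable union property lets us assume that $C$ itself satisfies \eqref{eq:gapsum}. Let $u\in W^{1,p}(\R^2\setminus(C\times F))$ and let $a<b$ lie outside $C$. For each component $J$ of $(a,b)\setminus C$, the function $u|_{J\times\R}$ extends continuously to the closed strip. Let $\Delta_J(y)$ be its increment across the strip at height $y$. Morrey's inequality on squares gives
\[
|\Delta_J(y)|\le c|J|^{1-2/p}\|\nabla u\|_{L^p(J\times\R)}.
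\]
Since $(1-2/p)q=\kappa$, H\"older's inequality shows that $\sum_J\Delta_J$ converges uniformly. Hence $u(b,y)-u(a,y)-\sum_J\Delta_J(y)$ is a continuous representative of the function $D_{a,b}$ in \eqref{eq:defect}. It vanishes almost everywhere on the dense open set $\R\setminus F$, and therefore everywhere. Thus $u\in W^{1,p}(\R^2)$.

For necessity, suppose that $C$ is not such a union. Delete from $C$ every open interval $I$ with rational endpoints for which $C\cap I$ is covered by countably many compact subsets of $C$ satisfying \eqref{eq:gapsum}. The remaining set $C'$ is compact and non-empty. Moreover, \eqref{eq:gapsum} fails for $C'\cap[x_0-\eps,x_0+\eps]$ whenever $x_0\in C'$ and $\eps>0$, since otherwise $x_0$ would have been deleted.

Let $x_0\in C'$, $m\in C_c^\infty(\R)$, $y_0\in\R$ and $0<\eps<1/2$. Choose finitely many gaps $J_i$ of $C'\cap[x_0-\eps,x_0+\eps]$ with $\Sigma=\sum_i|J_i|^\kappa>1/\eps$. Let $x_i\in C'$ be their left endpoints, and put $w_i=|J_i|^\kappa/\Sigma$. By \eqref{eq:basic},
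\[
\Big\|\Big(\delta_{x_0}-\sum_iw_i\delta_{x_i}\Big)\otimes m\Big\|_*\le(2\eps)^{1/p}\|m'\|_p.
\]
Fix $\zeta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set $\zeta_i(y)=\zeta((y-y_0)/|J_i|)$. We can write $\delta_{x_i}=|J_i|^{-1}\one_{J_i}+f_i'$ with $0\le f_i\le\one_{J_i}$. The $J_i$ are disjoint, so \eqref{eq:basic} gives
\[
\Big\|\sum_iw_i\delta_{x_i}\otimes m\zeta_i\Big\|_*^p\le c(m)\sum_iw_i^p|J_i|^{2-p}=c(m)\Sigma^{1-p}\le c(m)\eps^{p-1}.
\]
Thus $\delta_{x_0}\otimes m$ is approximated in $\|\cdot\|_*$ by the sums $\sum_iw_i\delta_{x_i}\otimes m(1-\zeta_i)$. Their second factors are supported in the support of $m$ and vanish near $y_0$.

Enumerate the rationals as $y_1,y_2,\dots$, and start from $T_0=\delta_{x_0}\otimes m\ne0$. It has finite norm by \eqref{eq:basic}. Applying the approximation term by term, we obtain finite sums $T_j$ of the same form and decreasing compact sets $F_j$ such that
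\[
T_j\in X(C'\times F_j),\qquad y_j\notin F_j,\qquad\|T_j-T_{j-1}\|_*\le2^{-j-1}\|T_0\|_*.
\]
The set $F=\bigcap_jF_j$ is totally disconnected, and $\lim_jT_j$ is a non-zero element of $X(C\times F)$. By Lemma \ref{lem:X}, $C\times F$ is not removable.

For the last claim, recall that $\dim_PC$ is the infimum of $\sup_i\overline{\dim}_BK_i$ over countable decompositions of $C$ into compact sets $K_i$ \cite[Chapter 5]{Mattila}. A non-empty compact null set satisfies $|K(r)|=2r+\sum_J\min\{|J|,2r\}$, where the sum is over its gaps. So \eqref{eq:gapsum} follows from $\overline{\dim}_BK<\kappa$, and it implies $\overline{\dim}_BK\le\kappa$.
\end{proof}

Consequently, if $\dim_HC=0$ and $\dim_PC=1$, then for every $p<\infty$ there is a totally disconnected $F$ for which $C\times F$ is not $p$-removable.

In the opposite direction, it was left open in \cite{BR} which sets $C$ give a non-removable product with every $F$ of positive measure. Our last result shows that no null set does.

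\begin{proposition}
For every compact $C\subset\R$ with $|C|=0$ there is a compact $F\subset\R$ with $|F|>0$ such that $C\times F$ is $p$-removable for all $1<p<\infty$.
\end{proposition}

\begin{proof}
Choose reciprocals of integers $r_k$ with $|C(r_k)|\le2^{-k}$, and put
\[
F=[0,1]\setminus\bigcup_{k\ge2}\big(r_k\Z+(0,r_k/k^2)\big).
\]
Then $|F|\ge1-\sum_{k\ge2}k^{-2}>0$. Suppose that $C\times F$ is not $p$-removable, and let $m\ne0$ be as in \eqref{eq:marginal}. For every $y$, the set of $t\in(0,r_k)$ with $y+t\notin F$ has measure at least $r_k/k^2$. Since $m$ vanishes off $F$, \eqref{eq:marginal} and H\"older's inequality give
\[
k^{-2}\|m\|_p^p\le\frac1{r_k}\int_0^{r_k}\|m(\cdot+t)-m\|_p^p\,dt\le c|C(r_k)|^{p-1}\le c2^{-k(p-1)}.
\]
Letting $k\to\infty$ yields $m=0$, a contradiction.
\end{proof}

\end{document}
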